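\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Borel-Ritt problem on boundary sets]{The Borel-Ritt problem on boundary sets of strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

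\begin{abstract}
Let $D\subset\C^n$ be a strictly pseudoconvex domain and let $M$ be a strongly regular weight sequence. We characterize the compact sets $E\subset\partial D$ that are free interpolation sets for the ultraholomorphic classes defined by $M$, in the sense that the Borel map along every compact subset of $E$ is surjective. The criterion is a mean value inequality on analytic discs. It is the same in the Beurling and the Roumieu case, and in the Beurling case it provides a continuous linear right inverse. This extends the Gevrey interpolation theorem of Dyn'kin and Hru\v{s}\v{c}\"ev \cite{D-H} to several variables, where sufficient conditions had been given by Chaumat and Chollet \cite{C-C}.
\end{abstract}
\maketitle

\section{Introduction}
The Borel-Ritt theorem realizes any formal power series as the asymptotic expansion of a holomorphic function at the vertex of a sector. Its versions with bounds begin with the Gevrey case treated by Ramis \cite{Ramis}. For a strongly regular weight sequence $M$, Thilliez \cite{Thilliez} obtained extensions to all sectors of opening less than $\pi\gamma(M)$. Debrouwere \cite{Debrouwere} showed that in the Beurling case they can be given by a continuous linear operator, and settled the critical opening for the non-uniform classes. Here we replace the vertex by a compact set of boundary points, and the sector by a strictly pseudoconvex domain.

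Let $D\subset\C^n$, $n\geq1$, be a bounded strictly pseudoconvex domain with $C^2$ boundary. The ultraholomorphic classes $\A_{(M)}(D)$ of Beurling type and $\A_{\{M\}}(D)$ of Roumieu type consist of the holomorphic functions $f$ in $D$ for which
$$
\|f\|_h=\sup_{\alpha\in\N^n}\sup_{z\in D}\frac{|\partial^\alpha f(z)|}{h^{|\alpha|}|\alpha|!M_{|\alpha|}}
$$
is finite for all $h>0$ and for some $h>0$, respectively. We write $[M]$ for either $(M)$ or $\{M\}$. For a non-empty compact set $E\subset\partial D$, taking the Taylor series at the points of $E$ defines the \emph{Borel map along $E$},
\begin{equation}\label{borel}
B:\A_{[M]}(D)\rightarrow\Lambda_{[M]}(E).
\end{equation}
The target is a space of Whitney jets, defined in Section \ref{sect-prelim}. Holomorphic functions are twice as regular in the complex tangential directions, so the Whitney estimates are taken with respect to the quasi-distance
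$$
d(z,a)=|\langle z-a,\n_a\rangle|+|z-a|^2,\qquad z\in\C^n,\ a\in\partial D.
$$
Here $\n_a$ is the outer unit normal and $\langle\cdot,\cdot\rangle$ is the Hermitian product. We call $E$ an \emph{interpolation set} for $\A_{[M]}(D)$ if \eqref{borel} is surjective, and a \emph{free interpolation set} if all its non-empty compact subsets are interpolation sets.

For the Gevrey classes in the unit disc these notions coincide, and the sets in question were described in the 1970s.

\begin{theorem}\label{theorem-DH}\cite{D-H}
Let $D$ be the unit disc and let $M_p=p!^\alpha$, $\alpha>1$. Then $E$ is an interpolation set for $\A_{\{M\}}(D)$ if and only if there is $C>0$ such that, for all arcs $I\subset\partial D$,
$$
\frac1{|I|}\int_I\dist(\zeta,E)^{-1/\alpha}|d\zeta|\leq C|I|^{-1/\alpha}.
$$
\end{theorem}

Bruna \cite{Bruna1,Bruna2} related conditions of this kind to BMO and to Muckenhoupt weights. In several variables, Chaumat and Chollet \cite{C-C} introduced non-isotropic Gevrey classes and proved interpolation theorems under a metric condition on $E$. Thilliez \cite{Thilliez2} obtained results of this kind for domains of finite type in $\C^2$. To our knowledge, no necessary and sufficient condition for general sets was available when $n\geq2$, even for Gevrey classes in the ball.

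We provide such a condition for free interpolation. Let $\omega_M$ be the associated function of $M$ and put
$$
\nu(t)=1+\omega_M(1/t),\qquad d_E(z)=\min_{a\in E}d(z,a),\qquad\delta(z)=\dist(z,\partial D).
$$
For $M_p=p!^\alpha$, the function $\nu(t)$ is comparable to $t^{-1/\alpha}$ near $0$. An \emph{analytic disc} in $D$ is a holomorphic map from a neighbourhood of the closed unit disc to $D$. We call $E$ \emph{porous} if there is $\kappa>0$ such that, for all $b\in\partial D$ and $0<T\leq1$, some $x\in\partial D$ satisfies $d(x,b)\leq T$ and $d_E(x)\geq\kappa T$.

\begin{theorem}\label{intro}
For a strongly regular weight sequence $M$ and a non-empty compact set $E\subset\partial D$, the following are equivalent:
\begin{itemize}
\item[$(i)$] There is $C>0$ such that every analytic disc $\varphi$ in $D$ satisfies
\begin{equation}\label{disc}
\frac1{2\pi}\int_0^{2\pi}\nu\bigl(d_E(\varphi(e^{i\theta}))\bigr)\,d\theta\leq C\,\nu\bigl(\delta(\varphi(0))\bigr).
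\end{equation}
\item[$(ii)$] $E$ is a free interpolation set for $\A_{\{M\}}(D)$.
\item[$(iii)$] $E$ is a free interpolation set for $\A_{(M)}(D)$.
\item[$(iv)$] $E$ is porous and $B:\A_{(M)}(D)\to\Lambda_{(M)}(E)$ has a continuous linear right inverse.
\end{itemize}
Moreover, every porous interpolation set, of either type, is free.
\end{theorem}

Thus, for porous sets, \eqref{disc} is exactly the condition for the surjectivity of \eqref{borel}. If $n=1$, all interpolation sets are porous. If $n\geq2$, the Hartogs phenomenon makes $\partial D$ itself an interpolation set, and we do not classify the non-porous ones; see Remark \ref{explanation}.

As a consequence, each boundary set has an index which plays the role of the opening of a sector in Thilliez's theorem.

\begin{corollary}\label{cor}
\begin{itemize}
\item[$(i)$] A finite union of free interpolation sets for $\A_{[M]}(D)$ is a free interpolation set.
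\item[$(ii)$] For every $E$ there is $\gamma(E)\in[1,\infty]$ such that $E$ is a free interpolation set for $M_p=p!^\alpha$ if and only if $\alpha>\gamma(E)$. It is also one for every strongly regular $M$ with $\gamma(M)>\gamma(E)$.
\end{itemize}
\end{corollary}

The spaces are introduced in Section \ref{sect-prelim}, and Section \ref{sect-tools} states the general theorems on which we rely. In Section \ref{sect-aux} we convert \eqref{disc} into a plurisubharmonic weight on a pseudoconvex neighbourhood of $\overline D\setminus E$, and show that its growth can be improved by a power. We then solve the $\db$-equation with rapid decay at $E$. The linear solution operator comes from a Mittag-Leffler argument and the $(DN)$-$(\Omega)$ splitting theorem, a scheme taken from \cite{Debrouwere}. Section \ref{sect-main} completes the proof. Sufficiency uses almost holomorphic extensions in the manner of Dyn'kin \cite{Dynkin}. For necessity, we obtain \eqref{disc} near the pores of $E$ and transport it to all other points by small translations.

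\section{Ultraholomorphic classes and jets}\label{sect-prelim}
This section fixes the notation, defines the map \eqref{borel} and gives the full statement of our result. The letters $c,C$ denote positive constants that may change from line to line. Unless indicated otherwise, they depend only on $D$, $E$ and $M$. We write $x\lesssim y$ for $x\leq Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. We abbreviate plurisubharmonic to psh.

Let $M=(M_p)_{p\in\N}$ be a positive sequence with $M_0=1$ and $M_p^{1/p}\to\infty$. It is \emph{strongly regular} \cite{Thilliez} if it is log-convex and, for some $C$ and all $p,q\in\N$,
$$
M_{p+q}\leq C^{p+q}M_pM_q,\qquad\sum_{j\geq p}\frac{M_j}{(j+1)M_{j+1}}\leq C\frac{M_p}{M_{p+1}}.
$$
We assume this throughout. The index $\gamma(M)$ is the supremum of all $\gamma$ such that $M_p/(p^\gamma M_{p-1})$ is comparable to a non-decreasing sequence. The associated function $\omega_M(t)=\sup_p\log(t^p/M_p)$ satisfies
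\begin{equation}\label{omega}
2\omega_M(t)\leq\omega_M(Lt)+C,\qquad\omega_M(2t)\leq L\omega_M(t)+C,\qquad t\geq0,
\end{equation}
for some $L>1$; see \cite[Section 2]{Debrouwere}. Hence there is $\sigma>0$ such that, for $t$ in any fixed bounded interval,
\begin{equation}\label{nu}
\nu(t/2)\lesssim\nu(t),\qquad\lambda^\sigma\nu(t)\lesssim\nu(t/\lambda),\qquad\lambda\geq1.
\end{equation}
In particular, $\log(1/t)=o(\nu(t))$ as $t\to0$. We use these properties freely. The definition of $\nu$ and log-convexity give
\begin{equation}\label{inf}
\inf_{p\in\N}M_pt^p=e^{1-\nu(t)},\qquad\sum_{k\leq p}h^kM_k\leq C_h(2h)^pM_p.
\end{equation}
Let $p(t)$ be the number of $j\geq1$ with $tM_j\leq M_{j-1}$. Then
\begin{equation}\label{count}
M_kt^{k-l}\leq M_l\quad\text{for }l\leq k\leq p(t),\qquad\nu(t)\lesssim1+p(t).
\end{equation}
The last estimate follows from \eqref{omega} and $\nu(t)-\nu(Lt)\leq p(t)\log L$. We set
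$$
N=\nu\circ d_E,\qquad E_s=\{z\in\C^n\,|\,d_E(z)<s\}.
$$

We turn to the geometry of $D$. Fix an open ball $\BB\supset\overline D$. Since $a\mapsto\n_a$ is Lipschitz, we have for $a,b\in\partial D$
\begin{equation}\label{triangle}
d(z,a)\lesssim d(z,b)+d(b,a),\qquad d(b,a)\lesssim d(z,a)+d(z,b).
\end{equation}
The functions $d(\cdot,a)$ and $d_E$ are uniformly Lipschitz on $\BB$. We denote by $\pi(z)$ a point of $\partial D$ closest to $z$ in the Euclidean sense, so that $d(z,\pi(z))\asymp\delta(z)$ on $\BB$.

By Forn\ae ss' theorem \cite{Fornaess}, there are a closed holomorphic embedding $\iota$ of a Stein neighbourhood of $\overline D$ into some $\C^k$ and a strongly convex $C^2$ function $\varrho_0$ on $\C^k$ such that $\varrho=\varrho_0\circ\iota$ is a defining function for $D$. For small $t_0$ and $t\leq t_0$, the sets $D_t=\{\varrho<t\}$ are pseudoconvex and relatively compact in $\BB$. After multiplying $\varrho_0$ by a constant, we have on $D_{t_0}$
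$$
\delta(z)\asymp|\varrho(z)|\leq d(z,a),\qquad a\in\partial D.
$$
Thus $E_s\subset D_s$ for small $s$. The function $\Phi(z,a)=\langle\iota(a)-\iota(z),\nabla\varrho_0(\iota(a))\rangle$ is continuous on $D_{t_0}\times\partial D$ and holomorphic in $z$, and
\begin{equation}\label{support}
\begin{aligned}
\re\Phi(z,a)&\geq-\varrho(z)+c|z-a|^2,\\
\Phi(z,a)&=-|\nabla\varrho(a)|\langle z-a,\n_a\rangle+O(|z-a|^2).
\end{aligned}
\end{equation}
Consequently, if $\tau>0$ and $\varrho(z)\leq\tau/2$, then
\begin{equation}\label{size}
\re(\tau+\Phi(z,a))>0,\qquad|\tau+\Phi(z,a)|\asymp\tau+d(z,a).
\end{equation}
At the scale $T$ around $b\in\partial D$ we use the norm
$$
|\xi|_{b,T}=T^{-1}|\langle\xi,\n_b\rangle|+T^{-1/2}|\xi|.
$$

\begin{lemma}\label{shift}
There is $c_0\in(0,1)$ such that for every $K\geq1$ there are $C_K,T_K>0$ with the following property. If $T\leq T_K$, $d(z,b)\leq KT$ and $|\xi|_{b,T}\leq\eps\leq1$, then
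\begin{itemize}
\item[$(i)$] $\varrho(z-x\n_b)\leq\varrho(z)-c_0x$ for $0\leq x\leq KT$.
\item[$(ii)$] $|\varrho(z+\xi)-\varrho(z)|\leq C_K\eps T$.
\item[$(iii)$] $d(z+\xi,a)\leq2d(z,a)+C_K\eps T$ for all $a\in\partial D$ with $d(z,a)\leq T$.
\end{itemize}
\end{lemma}
\begin{proof}
All the points involved lie within Euclidean distance $O_K(\sqrt T)$ of $b$. There we have $\nabla\varrho=|\nabla\varrho(b)|\n_b+O_K(\sqrt T)$ and $\n_a=\n_b+O_K(\sqrt T)$. It remains to use $|\langle\xi,\n_b\rangle|\leq\eps T$ and $|\xi|\leq\eps\sqrt T$.
\end{proof}

We now define the jets. Given $a\in\partial D$, write $z=a+w\n_a+z'$ with $w\in\C$ and $\langle z',\n_a\rangle=0$, and let $\Delta_\lambda z=a+\lambda^2w\n_a+\lambda z'$. A formal power series $F_a$ in $z-a$ is a sum of uniquely determined polynomials $F_{a,j}$, $j\in\N$, with $F_{a,j}\circ\Delta_\lambda=\lambda^jF_{a,j}$. Its non-isotropic Taylor polynomials are
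$$
T_a^pF=\sum_{j<2p}F_{a,j},\qquad p\in\N.
$$
For a family $F=(F_a)_{a\in E}$ of such series, let $\|F\|_h\in[0,\infty]$ be the least constant such that
\begin{equation}\label{jet}
|T_a^{p+1}F(z)-T_b^pF(z)|\leq\|F\|_h\,h^pM_p\max\{d(z,a),d(z,b)\}^p
\end{equation}
for all $a,b\in E$, $p\in\N$ and $z\in\BB$. The spaces $\Lambda_{(M)}(E)$ and $\Lambda_{\{M\}}(E)$ consist of those $F$ for which $\|F\|_h$ is finite for all $h>0$ and for some $h>0$, respectively. For $n=1$ they are the usual spaces of Whitney ultrajets. The spaces $\A_{(M)}(D)$ and $\Lambda_{(M)}(E)$ are Fr\'echet spaces, and their Roumieu counterparts are countable unions of Banach spaces.

Let $Q(a,s)=\{d(\cdot,a)<s\}$ with $s\leq1$, and let $g\in\mathscr O(Q(a,s))$ satisfy $|g|\leq1$. Cauchy's estimates for $\lambda\mapsto g(\Delta_\lambda z)$ give $|g_{a,j}(z)|\leq(2d(z,a)/s)^{j/2}$ on $\C^n$. Summing over $j$, we get
\begin{equation}\label{cauchy}
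\begin{aligned}
|T_a^pg(z)|&\leq2\max\{1,8d(z,a)/s\}^p,&&z\in\C^n,\\
|g(z)-T_a^pg(z)|&\leq3(8d(z,a)/s)^p,&&z\in Q(a,s).
\end{aligned}
\end{equation}

The derivatives of $f\in\A_{[M]}(D)$ extend continuously to $\overline D$, so $f$ has a Taylor series at each boundary point. The next lemma shows that \eqref{borel} is well defined. It expresses the known gain in the complex tangential directions (cf.\ \cite{C-C}).

\begin{lemma}\label{taylor}
There is $L>0$ such that for every $h>0$ and every $f\in\mathscr O(D)$ with $\|f\|_h<\infty$ we have $\|Bf\|_{Lh}\leq C_h\|f\|_h$ and
$$
|f(z)-T_a^pf(z)|\leq C_h\|f\|_h(Lh)^pM_p\,d(z,a)^p,\qquad z\in D,\ a\in\partial D,\ p\in\N.
$$
\end{lemma}
\begin{proof}
Let $\|f\|_h\leq1$. We write $A$ for any quantity of the form $C_h(Lh)^pM_p$ with $L$ independent of $h$. Put $K=2/c_0$. For small $t$ and $z=a+w\n_a+z'\in Q(a,t)$, the point $z^t=a-Kt\n_a+z'$ lies in $D$ by Lemma \ref{shift}. Hence
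$$
g_t(z)=\sum_{k\leq p}\frac{\partial_w^kf(z^t)}{k!}(w+Kt)^k
$$
is holomorphic in $Q(a,t)$. If also $z\in D$, the broken line with vertices $z^t$, $z-Kt\n_a$, $z$ lies in $D$, and Taylor's formula gives $|f(z)-g_t(z)|\leq At^{p+1}$.

Let $\tau_j=2^{-j}\tau_0$, with $\tau_0$ small and fixed. Put $G_0=g_{\tau_0}$ and $G_j=g_{\tau_j}-g_{\tau_{j-1}}$ for $j\geq1$. Then $|G_j|\leq A\tau_j^{p+1}$ on $Q(a,\tau_j)$. For $j=0$ this follows from \eqref{inf}, and for $j\geq1$ from
$$
\partial_tg_t(z)=-K\,\partial_w^{p+1}f(z^t)(w+Kt)^p/p!.
$$
By \eqref{cauchy}, the series $P=\sum_jT_a^pG_j$ converges. If $z\in D$ and $\tau_{J+1}\leq d(z,a)<\tau_J$, we apply \eqref{cauchy} to
$$
f-P=(f-g_{\tau_J})+\sum_{j\leq J}(G_j-T_a^pG_j)-\sum_{j>J}T_a^pG_j
$$
and obtain $|f(z)-P(z)|\leq A\,d(z,a)^p$. If $d(z,a)\geq\tau_0$, both $|f(z)|$ and $|P(z)|$ satisfy this bound.

The ordinary Taylor formula gives $f-T_a^pf=O(d(\cdot,a)^p)$ on $D$. Therefore $(P-T_a^pf)(\Delta_\lambda z)=O(\lambda^{2p})$ as $\lambda\to0^+$, for all $z$ near $a-\tau_0\n_a$. The left side is a polynomial in $\lambda$ of degree less than $2p$, so $P=T_a^pf$.

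To verify \eqref{jet}, let $t>0$ be the maximum occurring there and let $T=\min\{t,\tau_0\}\asymp t$. By Lemma \ref{shift}, $D$ contains a $|\cdot|_{a,T}$-ball of fixed radius centred at $a-T\n_a$. On this ball $|T_a^{p+1}f-T_b^pf|\leq At^p$, by the estimate just proved and \eqref{triangle}. This polynomial has degree at most $2p+1$, and $z$ is at bounded $|\cdot|_{a,T}$-distance from the centre. Bernstein's inequality on a complex line gives the bound $At^p$ at $z$.
\end{proof}

Here is the full form of our result. It contains Theorem \ref{intro}.

\begin{theorem}\label{main}
For a strongly regular weight sequence $M$ and a non-empty compact set $E\subset\partial D$, the following are equivalent:
\begin{itemize}
\item[$(i)$] There is $C>0$ such that \eqref{disc} holds for all analytic discs in $D$.
\item[$(ii)$] There is a psh function $u$ on $D$ with $-u\asymp\nu\circ d_E$.
\item[$(iii)$] $E$ is a free interpolation set for $\A_{\{M\}}(D)$.
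\item[$(iv)$] $E$ is a free interpolation set for $\A_{(M)}(D)$.
\item[$(v)$] $E$ is porous and $B:\A_{\{M\}}(D)\to\Lambda_{\{M\}}(E)$ is surjective.
\item[$(vi)$] $E$ is porous and $B:\A_{(M)}(D)\to\Lambda_{(M)}(E)$ is surjective.
\item[$(vii)$] $E$ is porous and $B:\A_{(M)}(D)\to\Lambda_{(M)}(E)$ has a continuous linear right inverse.
\end{itemize}
\end{theorem}

\section{Three general tools}\label{sect-tools}
\subsection{Disc envelopes}
Let $u_E$ be the largest psh function on $D$ with $u_E\leq-N$, where we allow $u_E\equiv-\infty$. Applied to the continuous function $-N$, Poletsky's theorem reads as follows.

\begin{theorem}\cite{Poletsky}
For $z\in D$, the number $-u_E(z)$ is the supremum of the left side of \eqref{disc} over all analytic discs $\varphi$ in $D$ with $\varphi(0)=z$.
\end{theorem}

Condition $(i)$ of Theorem \ref{main} is therefore equivalent to
\begin{equation}\label{envelope}
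u_E(z)\geq-C\nu(\delta(z)),\qquad z\in D.
\end{equation}
We shall estimate $u_E$ by the three circles theorem: for any complex norm, the maximum of a psh function over the ball with a fixed centre and radius $r$ is a convex function of $\log r$.

\subsection{$L^2$ estimates}
The following statements are due to H\"ormander and to Ohsawa and Takegoshi, respectively.

\begin{theorem}\label{L2}\cite[Theorem 4.4.2]{Hormander}, \cite{O-T}
There is $C$, depending only on $\BB$, such that for every pseudoconvex open set $G\subset\BB$ and every psh function $\psi$ on $G$ the following hold, with norms in $L^2(G)$.
\begin{itemize}
\item[$(i)$] If $g$ is a $\db$-closed $(0,1)$-form with $\|ge^{-\psi}\|<\infty$, there is $v$ with $\db v=g$ and $\|ve^{-\psi}\|\leq C\|ge^{-\psi}\|$.
\item[$(ii)$] For $z\in G$ there is $g\in\mathscr O(G)$ with $g(z)=e^{\psi(z)}$ and $\|ge^{-\psi}\|\leq C$.
\end{itemize}
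\end{theorem}

\subsection{Splitting}
Let $X$ be a Fr\'echet space with increasing seminorms $|\cdot|_m$ and corresponding unit balls $U_m$. It has $(\Omega)$ if
$$
\forall m\ \exists m'\ \forall k\ \exists C,L>0\ \forall\eps\in(0,1):\quad U_{m'}\subset C\eps^{-L}U_k+\eps U_m.
$$
It has $(DN)$ if there is $m$ such that for every $k$ we have $|\cdot|_k^2\leq C|\cdot|_m|\cdot|_l$ for some $l$ and $C$.

\begin{theorem}\label{splitting}\cite[Theorem 30.1]{M-V}
A short exact sequence $0\to X\to Y\to Z\to0$ of Fr\'echet-Hilbert spaces splits if $X$ has $(\Omega)$ and $Z$ has $(DN)$.
\end{theorem}

\section{Spaces of functions with rapid decay at a boundary set}\label{sect-aux}
In this section we assume \eqref{envelope}. To control all derivatives up to $\partial D$ we need a weight that is defined beyond $\partial D\setminus E$. The Beurling case also requires that it grows faster than $N$.

\begin{proposition}\label{barrier}
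There are a pseudoconvex open set $\wD\subset D_{t_0}\setminus E$, numbers $c,\eta>0$ and a function $W$ on $\wD$ such that:
\begin{itemize}
\item[$(i)$] For each $z\in D$, the Euclidean ball with centre $z$ and radius $c\,d_E(z)$ lies in $\wD$.
\item[$(ii)$] $-W$ is psh and $W\asymp N^{1+\eta}$ on $\wD$.
\end{itemize}
\end{proposition}
\begin{proof}
STEP I: \emph{Crossing the boundary.} By \eqref{triangle}, we can fix $\kappa>0$ such that $d_E(z)\asymp d_E(b)$ whenever $b\in\partial D$ and $d(z,b)<2\kappa d_E(b)$. Let $0<\eps\leq\theta$ be small numbers. Until they are chosen, implied constants do not depend on them. Put
$$
S=\{z\in D_{t_0}\,|\,-\theta d_E(z)<\varrho(z)<\eps^2d_E(z)\},
$$
and let $I_r(z)=\{b\in\partial D\,|\,d(z,b)<r\kappa d_E(b)\}$. For $z\in S$ and $b\in I_2(z)$ we have $\varrho(z)\leq\eps d_E(b)/2$. By \eqref{size}, the function
$$
v_b(z)=-\nu(d_E(b))\re\Bigl(1+\frac{\Phi(z,b)}{\eps d_E(b)}\Bigr)^{1/2}
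$$
is pluriharmonic near $z$, and
\begin{equation}\label{vb}
-v_b(z)\asymp N(z)\Bigl(1+\frac{d(z,b)}{\eps d_E(z)}\Bigr)^{1/2}.
\end{equation}
Define $v(z)=\sup_{b\in I_1(z)}v_b(z)$ on $S$.

We have $d(z,\pi(z))\asymp|\varrho(z)|\leq\theta d_E(z)$. For small $\theta$ it follows that $\pi(z)\in I_{1/2}(z)$ and $-v_{\pi(z)}(z)\lesssim N(z)(\theta/\eps)^{1/2}$. On the other hand, $-v_b(z)\gtrsim N(z)\eps^{-1/2}$ for $b\in I_2(z)\setminus I_{1/2}(z)$. We fix $\theta$ so small that these $b$ satisfy $v_b(z)<v_{\pi(z)}(z)$. The supremum defining $v(z)$ may then be taken over any set between $I_{1/2}(z)$ and $I_2(z)$. For $z$ near a given $z_0\in S$, the set $I_1(z_0)$ is of this kind. So $v$ is locally the supremum of a bounded family of pluriharmonic functions, and hence it is continuous and psh. Since $d(z,b)\geq|\varrho(z)|$, \eqref{vb} gives
$$
-v\asymp N\Bigl(1+\frac{|\varrho|}{\eps d_E}\Bigr)^{1/2}.
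$$

Choose $c_1>0$, independent of $\eps$, such that $c_1v\geq-N$ where $|\varrho|\leq\eps d_E$. Then $c_1v\geq u_E$ at the points of $D$ near $\partial D\setminus E$. Where $\varrho\leq-\theta d_E/2$, \eqref{envelope} gives $u_E\geq-C_\theta N$. For sufficiently small $\eps$ we thus have $c_1v\leq u_E$ on this part of $S$. The function
$$
u=\begin{cases}u_E&\text{on }D\setminus S,\\ \max\{u_E,c_1v\}&\text{on }D\cap S,\\ c_1v&\text{on }S\setminus D\end{cases}
$$
is therefore psh on $D\cup S=\{z\in D_{t_0}\,|\,\varrho(z)<\eps^2d_E(z)\}$. It satisfies $-u\asymp N$, with constants depending on $\eps$.

STEP II: \emph{The set $\wD$.} Let $\Gamma=\{x+iy\,|\,x\leq-|y|\}$ and
$$
\wD=\{z\in D_{t_0}\,|\,\Phi(z,b)+\eps^3d_E(b)\notin\Gamma\text{ for all }b\in\partial D\}.
$$
This set is open because $\partial D$ is compact. It is an intersection of pseudoconvex open sets, so it is pseudoconvex.

Suppose that $\varrho(z)\geq\eps^2d_E(z)$ and let $b=\pi(z)$. Then $d_E(b)\lesssim d_E(z)\leq\eps^{-2}\varrho(z)$, and \eqref{support} gives $\Phi(z,b)=-\varrho(z)+O(\varrho(z)^2)$. Hence $z\notin\wD$ if $t_0$ and $\eps$ are small. This proves $\wD\subset D\cup S$.

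Conversely, if $\Phi(z,b)+\eps^3d_E(b)\in\Gamma$, then \eqref{support} yields
$$
c|z-b|^2+\eps^3d_E(b)\leq\varrho(z),\qquad|\Phi(z,b)|\leq2\varrho(z).
$$
So $d_E(z)\lesssim d(z,b)+d_E(b)\lesssim\eps^{-3}\varrho(z)$. Thus $\wD$ contains all $z\in D_{t_0}$ with $\varrho(z)<c\eps^3d_E(z)$, which implies $(i)$.

Finally, \eqref{support} gives $d(z,a)\lesssim|\Phi(z,a)|+\eps^2d(z,a)$ for $z\in\wD$ and $a\in E$. We fix $\eps$ so small that, in addition to the above, $|\Phi(z,a)|\asymp d(z,a)$ on $\wD\times E$.

STEP III: \emph{Gaining a power.} Choose $x_0$ with $|\Phi|\leq e^{-x_0}$. The function $\chi(x)=1+\int_{x_0}^x\nu(e^{-s})^{1/2}ds$ is convex and increasing. By \eqref{nu}, $\chi(x)^2\asymp\nu(e^{-x})$ for $x\geq x_0$. Hence
$$
y(z)=\max_{a\in E}\chi(-\log|\Phi(z,a)|)
$$
is a continuous psh function on $\wD$. With $U=-u$ we have $y^2\asymp N\asymp U$. So there is a compact rectangle $\mathcal R\subset(0,\infty)^2$ such that, for each $z_0\in\wD$ and $\lambda=N(z_0)^{1/2}$, the pair $(U/\lambda^2,y/\lambda)$ takes values in $\mathcal R$ near $z_0$. Consider
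$$
\Psi(U,y)=U^{1+\eta}-\beta\,\frac{y^{4+2\eta}}{U}.
$$
For $\eta=0$ and small $\beta>0$, on $\mathcal R$ we have $\Psi>0$, $\partial_U\Psi>0$ and $\partial_y\Psi<0$, and the Hessian of $\Psi$ is negative definite. Fix such a $\beta$. These properties persist for small $\eta>0$. Set $W=\Psi(U,y)$. Since $\Psi(\lambda^2U,\lambda y)=\lambda^{2+2\eta}\Psi(U,y)$, we have $W\asymp N^{1+\eta}$. For the same reason, $-W$ is locally a convex function of the pair of psh functions $(u,y)$, increasing in each of them. Hence $-W$ is psh.
\end{proof}

\begin{remark}
Step III replaces the reverse H\"older inequality for Muckenhoupt weights, which is available on the circle.
\end{remark}

For a function or a form $v$ on $\wD$ and $m\geq0$, put $|v|_m=\|ve^{mN}\|_{L^2(\wD)}$. We say that $v$ \emph{decays rapidly} if all these norms are finite. Let $X$ be the space of rapidly decaying holomorphic functions, $Y$ the space of functions $v$ such that $v$ and $\db v$ decay rapidly, and $Z$ the space of rapidly decaying $\db$-closed $(0,1)$-forms. With their natural topologies these are Fr\'echet-Hilbert spaces.

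\begin{lemma}\label{approx}
For every $m$ there is $m'\geq m$, and for every $k$ there is $L_k$, such that the following holds. If $f\in\mathscr O(\wD)$, $|f|_{m'}\leq1$ and $\lambda\geq2$, there is $f_\lambda\in X$ with
$$
|f-f_\lambda|_m\leq Ce^{-\lambda},\qquad|f_\lambda|_k\leq Ce^{L_k\lambda}\quad\text{for all }k.
$$
In particular, $X$ has $(\Omega)$.
\end{lemma}
\begin{proof}
Choose $t$ with $\nu(t)=\lambda$, and a Lipschitz function $0\leq\chi\leq1$ that vanishes where $d_E\leq t/2$, equals $1$ where $d_E\geq t$, and has $|\db\chi|\lesssim1/t\lesssim e^\lambda$. On the support of $\db\chi$ we have $N\geq\lambda$ and $\lambda^{-\eta}W\leq C_1\lambda$. Theorem \ref{L2}$(i)$ provides $v$ with $\db v=f\db\chi$ and
$$
\|v\exp(\lambda^{-\eta}W)\|_{L^2(\wD)}\leq Ce^{(1+C_1-m')\lambda}.
$$
Young's inequality gives $kN\leq\lambda^{-\eta}W+A_k\lambda$, with $A_k\geq0$ independent of $\lambda$. Hence $|v|_k\leq Ce^{(A_k+1+C_1-m')\lambda}$. Moreover, $|(1-\chi)f|_m\leq e^{(m-m')\lambda}$ and $|\chi f|_k\leq e^{Ck\lambda}$. We may therefore take $m'=m+A_m+C_1+2$ and $f_\lambda=\chi f-v$.
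\end{proof}

\begin{corollary}\label{dbar}
\begin{itemize}
\item[$(i)$] There is $c>0$ such that, for all $m>0$, every $\db$-closed $(0,1)$-form $g$ with $|g|_m<\infty$ equals $\db v$ for some $v$ with $|v|_{cm}<\infty$.
\item[$(ii)$] The map $\db:Y\to Z$ has a continuous linear right inverse.
\end{itemize}
\end{corollary}
\begin{proof}
$(i)$ The function $-W^{1/(1+\eta)}$ is psh and comparable to $-N$. Apply Theorem \ref{L2}$(i)$ to a suitable multiple of it.

$(ii)$ Let $g\in Z$. Choose an increasing sequence $(j')_{j\geq1}$ such that $j'$ corresponds to $m=j$ in Lemma \ref{approx}. By $(i)$, there are $v_j$ with $\db v_j=g$ and $|v_j|_{j'}<\infty$. The lemma gives $f_j\in X$ with $|v_{j+1}-v_j-f_j|_j\leq2^{-j}$. The function
$$
v=v_k-\sum_{j<k}f_j+\sum_{j\geq k}(v_{j+1}-v_j-f_j)
$$
does not depend on $k$. So it decays rapidly, and $\db v=g$. Thus $0\to X\to Y\to Z\to0$ is exact. The space $Z$ has $(DN)$ because $|g|_k^2\leq|g|_0|g|_{2k}$, and Theorem \ref{splitting} applies.
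\end{proof}

\section{Proof of the main result}\label{sect-main}
We first construct the extensions.

\begin{proposition}\label{suff}
If \eqref{envelope} holds, then $B:\A_{\{M\}}(D)\to\Lambda_{\{M\}}(E)$ is surjective and $B:\A_{(M)}(D)\to\Lambda_{(M)}(E)$ has a continuous linear right inverse.
\end{proposition}
\begin{proof}
Since $d_E$ is Lipschitz, there are a locally finite smooth partition of unity $(\chi_i)$ on $\BB\setminus E$, numbers $t_i>0$ and points $a_i\in E$ such that
$$
\sum_i|\nabla\chi_i|\lesssim1/d_E,\qquad t_i/2\leq d_E\leq d(\cdot,a_i)\leq2t_i\quad\text{on }\operatorname{supp}\chi_i;
$$
see \cite[Theorem 1.4.10]{Hormander1}. For a jet $F$ and a parameter $H>0$, put
$$
\widetilde F=\sum_i\chi_i\,T_{a_i}^{p(Ht_i)}F.
$$
Suppose that $\|F\|_h\leq1$ and $q=C_*h/H\leq1/2$, where $C_*$ is a large constant depending only on $D$. Below, $c$ and $C$ are independent of $h$, $H$ and $m$, whereas $C'$ may depend on them.

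Fix $C_0\geq1$ with $d(z,\pi(z))\leq C_0d_E(z)$ on $D$. Let $z\in\wD$ and $t=d_E(z)$, and let $a\in E$ satisfy $d(z,a)\leq C_0t$. Put $P=T_a^{p(Ht)}F$. Let $V$ be the Euclidean ball with centre $z$ and radius $ct$, with $c$ small.

If $\zeta\in V\cap\operatorname{supp}\chi_i$, then $t_i\asymp t$, and both $d(\zeta,a)$ and $d(\zeta,a_i)$ are at most $C\min\{t,t_i\}$. By \eqref{count}, for these two base points the right side of \eqref{jet} at $\zeta$ is at most $q^k$ for each order $k\leq p(H\min\{t,t_i\})$. We compare $P$ with $T_{a_i}^{p(Ht_i)}F$ by changing the base point at the lower of the two orders and then raising the order one step at a time. Their difference at $\zeta$ is at most $4q^{p(CHt)}$. By \eqref{count} again,
\begin{equation}\label{almost}
|\widetilde F-P|+t|\db\widetilde F|\leq C'e^{-\mu\nu(t)}\quad\text{on }V,\qquad\mu=c_H\log(1/q),
\end{equation}
where $c_H>0$ does not depend on $h$. In particular, $|\db\widetilde F|_{\mu/2}\leq C'$.

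Suppose now that $\db v=\db\widetilde F$ on $\wD$ and $|v|_m\leq C'$, where $0<m\leq\mu$. Then $f=\widetilde F-v$ is holomorphic in $\wD$. Let $z\in D$, so that $V\subset\wD$, and let $|\alpha|=l$. The $L^2$ norm of $f-P$ on $V$ is at most $C'e^{-cm\nu(t)}$. Cauchy's estimates give, with a smaller $c$,
\begin{equation}\label{error}
|\partial^\alpha(f-P)(z)|\leq C'l!(C/t)^le^{-cm\nu(t)}.
\end{equation}
By \eqref{omega}, there are numbers $h_m>0$ with $\nu(h_mt)\leq cm\nu(t)+C'$ and $h_m\to0$ as $m\to\infty$. By \eqref{inf}, the right side of \eqref{error} is then at most $C'l!(Ch_m)^lM_l$.

Next, write $P=\sum_{k<p(Ht)}P_k$ with $P_k=T_a^{k+1}F-T_a^kF$. We have $|P_k|\leq h^kM_kd(\cdot,a)^k$ on $\BB$. For $k\leq l$ we use Cauchy's estimates on a ball of fixed radius. By \eqref{inf}, these terms contribute at most $C'l!(Ch)^lM_l$ to $|\partial^\alpha P(z)|$. For $l<k<p(Ht)$ we use Cauchy's estimates on $V$ and \eqref{count}:
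\begin{equation}\label{tail}
|\partial^\alpha P_k(z)|\leq l!(C/t)^l(Cht)^kM_k\leq t\,l!(Ch)^{l+1}M_{l+1}\,q^{k-l-1}.
\end{equation}
As $M_{l+1}\leq C^{l+1}M_l$, we conclude that
\begin{equation}\label{final}
\|f\|_{C(h+h_m)}\leq C'.
\end{equation}

For $a\in E$ we may take $z=a-x\n_a$ and let $x\to0^+$. By \eqref{error} and \eqref{tail}, $\partial^\alpha(f-T_a^{l+1}F)(z)\to0$. The polynomial $T_a^{l+1}F$ contains all terms of $F_a$ of degree at most $l$. Hence $Bf=F$.

In the Roumieu case, given $F$ and $h$, we choose $H=2C_*h$ and obtain $v$ from Corollary \ref{dbar}$(i)$. In the Beurling case we fix $H=1$. Since $\mu\to\infty$ as $h\to0$, the map $F\mapsto\db\widetilde F$ is linear and continuous from $\Lambda_{(M)}(E)$ to $Z$. Define $v$ by the right inverse from Corollary \ref{dbar}$(ii)$. Then $f$ depends linearly on $F$. For every $m$ and all sufficiently small $h$, \eqref{final} holds whenever $\|F\|_h\leq1$. So $F\mapsto f$ is continuous into $\A_{(M)}(D)$.
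\end{proof}

For the converse, we use interpolation to bound $u_E$ from below at points that can be separated from $E_s$ by a psh function.

\begin{lemma}\label{test}
Let $E$ be an interpolation set for $\A_{[M]}(D)$. There is $C$ such that the following holds for all small $s>0$ and all $z\in D$. If some psh function $v\leq1$ on $D_s$ satisfies $v\leq0$ on $E_s$ and $v(z)\geq1/2$, then $u_E(z)\geq-C\nu(s)$.
\end{lemma}
\begin{proof}
There are $h,h',C>0$ such that every $F\in\Lambda_{(M)}(E)$ equals $Bf$ for some $f$ with $\|f\|_{h'}\leq C\|F\|_h$. In the Beurling case this is the open mapping theorem. In the Roumieu case it follows from Grothendieck's factorization theorem \cite[Theorem 24.33]{M-V}, applied to the Banach space of jets with $\|F\|_1<\infty$.

Let $\lambda>0$, and let $g\in\mathscr O(D_s)$ be given by Theorem \ref{L2}$(ii)$ with $\psi=\lambda v$. Using the mean value inequality on balls of radius $cs$, we get
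$$
|g(z)|\geq e^{\lambda/2},\qquad|g|\leq Cs^{-n}e^\lambda\ \text{ on }D,\qquad|g|\leq Cs^{-n}\ \text{ on }E_{s/2}.
$$
Let $F$ be the jet of $g$ on $E$. By \eqref{cauchy}, the left side of \eqref{jet} is at most $Cs^{-n-1}(16t/s)^p$, where $t$ is the maximum occurring there. Here we use the second estimate in \eqref{cauchy} if $t\leq s/16$, and the first one otherwise. So $F\in\Lambda_{(M)}(E)$ and $\|F\|_h\leq e^{C\nu(s)}$, by \eqref{inf}.

Choose $f$ with $Bf=F$ and $\|f\|_{h'}\leq e^{C_1\nu(s)}$. The constant $C_1$ is independent of $\lambda$, and we take $\lambda=2C_1\nu(s)+2$. Then $|g(z)-f(z)|\geq1$. On $D\cap E_{s/2}$, Lemma \ref{taylor}, \eqref{cauchy} and the inequality $s^{-p}\leq e^{\nu(s)}M_p$ give
$$
|g-f|\leq e^{C\nu(s)}\inf_{p\in\N}M_p(Cd_E)^p\leq e^{C\nu(s)-cN}.
$$
The last bound also holds on $D\setminus E_{s/2}$, where $N\lesssim\nu(s)$. Hence $c^{-1}(\log|g-f|-C\nu(s))\leq u_E$ on $D$, and we evaluate at $z$.
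\end{proof}

We shall build $v$ from the functions
$$
\Pi_{b,R}=\re\frac R{R+\Phi(\cdot,b)}-\frac14,\qquad b\in\partial D,
$$
for small $R>0$. They are pluriharmonic on $D_{R/5}$. By \eqref{support} and \eqref{size}, there is $K_0\geq1$ such that on this set $\Pi_{b,R}\leq1$ and
\begin{equation}\label{peak}
\Pi_{b,R}\leq0\ \text{ if }d(\cdot,b)\geq K_0R,\qquad\Pi_{b,R}\geq5/8\ \text{ if }d(\cdot,b)\leq R/K_0.
\end{equation}

\begin{lemma}\label{spread}
Let $E$ be an interpolation set for $\A_{[M]}(D)$ and let $0<\kappa<1$. There is $C_\kappa$ such that the following holds for all small $T$. Suppose that $b,x\in\partial D$ satisfy $d(x,b)\leq T/\kappa$ and $d_E(x)\geq\kappa T$. Then for all $\tau\in[T,2T]$ and $\eps\in(0,1/2]$ there is $z^*\in D$ with
$$
|z^*-(b-\tau\n_b)|_{b,T}\leq\eps,\qquad u_E(z^*)\geq-C_\kappa\nu(T)\log(1/\eps).
$$
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\kappa$. Let $R=cT$, with $c$ so small that $d(\cdot,x)\geq K_0R$ on $E_{R/5}$. This is possible by \eqref{triangle}. Put $y=x-(R/2K_0)\n_x$. Lemma \ref{test}, with $s=R/5$ and $v=\Pi_{x,R}$, gives $u_E(y)\geq-C\nu(T)$.

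For a large constant $K$, consider the broken line with vertices
$$
y,\qquad y-KT\n_b,\qquad b-KT\n_b,\qquad b-\tau\n_b.
$$
Its $|\cdot|_{b,T}$-length is bounded. We have $\varrho(y)\leq-cT$, and $\varrho\leq d(\cdot,b)\leq d(y,b)\lesssim T$ on the segment $[b,y]$. So Lemma \ref{shift}$(i)$ shows that $\varrho\leq-cT$ on the whole broken line. By Lemma \ref{shift}$(ii)$, there is a constant $r>0$ such that the closed $|\cdot|_{b,T}$-balls of radius $4r$ centred on it lie in $D$.

Let $m(\zeta,\rho)$ be the maximum of $u_E$ on the ball with centre $\zeta$ and radius $\rho$. Since $u_E\leq0$, the three circles theorem gives
\begin{equation}\label{circles}
m(\zeta,\rho)\geq m(\zeta,2r)\log_2(4r/\rho),\qquad0<\rho\leq r.
\end{equation}
If $\zeta,\zeta'$ lie on the broken line and $|\zeta-\zeta'|_{b,T}\leq r$, then $m(\zeta',r)\geq2m(\zeta',2r)\geq2m(\zeta,r)$. A bounded number of such steps yields $m(b-\tau\n_b,r)\geq-C\nu(T)$. We conclude by \eqref{circles} with $\rho=\min\{\eps,r\}$.
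\end{proof}

Lemma \ref{spread} does not exclude that $u_E=-\infty$ at some points. The next proof rules this out by translating $u_E$. It works because the loss in Lemma \ref{spread} is logarithmic, while $\nu$ grows at least like a power.

\begin{proposition}\label{necc}
Every porous interpolation set for $\A_{[M]}(D)$ satisfies \eqref{envelope}.
\end{proposition}
\begin{proof}
Let $z\in D$ with $T=\delta(z)$ small, and let $b=\pi(z)$. Then $z=b-T\n_b$ and $d(z,b)\leq2T$. For a small $\eps>0$, to be fixed below, put
$$
R=2K_0T,\qquad s=\eps T,\qquad G=D_s\cap Q(b,2K_0R).
$$
Since $E$ is porous, Lemma \ref{spread} applies. We use it with $\tau=T+C_1s$, where $C_1$ is a large constant depending only on $D$. The vector $\xi=z^*-z$ then satisfies $|\xi+C_1s\n_b|_{b,T}\leq\eps$. By Lemma \ref{shift}, for $\zeta\in G$ we have
$$
\varrho(\zeta+\xi)\leq s-c_0C_1s+Cs<0.
$$
If moreover $\zeta\in E_s$, then $d_E(\zeta+\xi)\leq C_2s$, with $C_2$ independent of $\eps$. Hence
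$$
\ell(\zeta)=\frac{u_E(\zeta+\xi)}{\nu(C_2s)}
$$
is a negative psh function on $G$, and $\ell\leq-1$ on $G\cap E_s$. By Lemma \ref{spread} and \eqref{nu}, $\ell(z)\geq-C\eps^\sigma\log(1/\eps)$. We fix $\eps$, independently of $z$, so that $\ell(z)\geq-1/8$.

Define $v=\max\{\Pi_{b,R}+\ell,0\}$ on $G$ and $v=0$ on $D_s\setminus G$. By \eqref{peak}, $v$ vanishes where $d(\cdot,b)\geq K_0R$, so it is psh on $D_s$. Furthermore, $v\leq1$, $v=0$ on $E_s$, and $v(z)\geq1/2$. Lemma \ref{test} yields $u_E(z)\geq-C\nu(\eps T)\geq-C\nu(T)$.

Thus \eqref{envelope} holds where $\delta\leq T_1$, for some $T_1>0$. Choose $A$ such that $N\leq A$ on $D\cap\{\delta\geq T_1/2\}$ and $u_E\geq-A$ on $D\cap\{T_1/2\leq\delta\leq T_1\}$. Replacing $u_E$ by $\max\{u_E,-A\}$ where $\delta>T_1/2$ gives a psh minorant of $-N$. By maximality, $u_E\geq-A$ there.
\end{proof}

\begin{proposition}\label{porous}
Every free interpolation set for $\A_{[M]}(D)$ is porous.
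\end{proposition}
\begin{proof}
Suppose that $E$ is a free interpolation set that is not porous. For each $k\geq1$ there are $y_k\in\partial D$ and $r_k\in(0,1]$ such that $d_E<k^{-3}r_k$ on $\partial D\cap Q(y_k,r_k)$. We let $k$ run through a subsequence along which $y_k$ tends to a point $a$. Then $a\in E$.

There is $b_k\in\partial D$ with $d(b_k,y_k)\leq r_k/k$ and $d(b_k,a)\gtrsim r_k/k$. Indeed, by \eqref{triangle} we can take either $y_k$ or a boundary point at quasi-distance exactly $r_k/k$ from it. Put $T_k=k^{-2}r_k$. Then $b_k\to a$ and $d(b_k,a)/T_k\to\infty$. After passing to a sparser subsequence, $d(b_j,b_k)\gtrsim d(b_j,a)+d(b_k,a)$ for $j\neq k$. For any fixed $K$, after discarding finitely many $k$, the sets $Q(b_k,KT_k)$ are therefore pairwise disjoint and do not contain $a$, and $d_E<T_k/k$ on $\partial D\cap Q(b_k,KT_k)$.

Consider the compact set
$$
E'=\{a\}\cup\bigcup_k\{x\in E\,|\,d(x,b_k)\leq K_1T_k\}.
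$$
If $K_1$ is large, then $d_{E'}<T_k/k$ at all $x\in\partial D$ with $|x-b_k|_{b_k,T_k}\leq20$. If $K_2$ is much larger than $K_1$, and $K$ much larger than $K_2$, then every $x\in\partial D$ with $d(x,b_k)=K_2T_k$ satisfies $d_{E'}(x)\geq T_k$. By assumption $E'$ is an interpolation set. Write $b=b_k$ and $T=T_k$. Lemma \ref{spread} gives $z^*\in D$ with
$$
|z^*-(b-T\n_b)|_{b,T}\leq1/2,\qquad u_{E'}(z^*)\geq-C\nu(T),
$$
where $C$ is independent of $k$.

Let $\psi=\max\{u_{E'},-\nu(T/k)\}$ in $D$ and $\psi=-\nu(T/k)$ outside $D$. In the ball $|\zeta-b|_{b,T}<20$ this function is constant near $\partial D$, so it is negative and psh there. By Lemma \ref{shift}$(ii)$, a $|\cdot|_{b,T}$-ball of fixed radius $r$ around $b+T\n_b$ lies outside $D$. The point $z^*$ is within distance $5$ of its centre. The three circles theorem with radii $r$, $5$ and $10$ gives
$$
u_{E'}(z^*)\leq\psi(z^*)\leq-c\nu(T/k)\leq-ck^\sigma\nu(T).
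$$
This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $(i)$ is equivalent to \eqref{envelope}.

$(i)\Leftrightarrow(ii)$ If $(i)$ holds, take $u=-W^{1/(1+\eta)}$ from Proposition \ref{barrier}. The converse follows from the sub-mean value inequality and $\delta\lesssim d_E$.

$(i)\Rightarrow(iii),(iv),(vii)$ Condition $(i)$ passes to compact subsets $E'\subset E$, because $d_{E'}\geq d_E$. Proposition \ref{suff} therefore gives $(iii)$, $(iv)$ and the right inverse in $(vii)$. The set $E$ is then porous by Proposition \ref{porous}.

$(iii)\Rightarrow(v)$ and $(iv)\Rightarrow(vi)$ These follow from Proposition \ref{porous}.

Finally, $(vii)$ implies $(vi)$, and each of $(v)$ and $(vi)$ implies $(i)$ by Proposition \ref{necc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(i)$ Use \eqref{disc} and $\nu\circ d_{E\cup E'}\leq\nu\circ d_E+\nu\circ d_{E'}$.

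$(ii)$ Let $J$ be the set of $\alpha>0$ for which there is a psh function $u$ on $D$ with $-u\asymp d_E^{-1/\alpha}$. By Theorem \ref{main}, these are the Gevrey exponents for which $E$ is a free interpolation set. Let $\alpha\in J$ and $\gamma(M)>\alpha$. The function
$$
\chi(x)=1+\int_1^\infty\frac{\omega_M((xs)^\alpha)}{s^2}\,ds=1+\int_0^\infty\min\{1,x/s\}\,d\omega_M(s^\alpha)
$$
is increasing and concave. The integral characterization of $\gamma(M)$ in \cite[Lemma 2.1]{Debrouwere} says that $\chi(x)\asymp1+\omega_M(x^\alpha)$. So $-\chi(-u)$ satisfies Theorem \ref{main}$(ii)$ for $M$. Taking $M_p=p!^\beta$ shows that $J$ contains all $\beta>\alpha$. By Proposition \ref{barrier}, it also contains $\alpha/(1+\eta)$ for some $\eta>0$. Hence $J=(\gamma(E),\infty)$ with $\gamma(E)=\inf J$.

Finally, let $a\in E$ and let $r>0$ be small. For $\alpha=1$, the discs $\zeta\mapsto a-r\n_a+r'\zeta\n_a$ violate \eqref{disc} as $r'\uparrow r$. So $\gamma(E)\geq1$.
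\end{proof}

\begin{remark}
Condition \eqref{disc} can be pulled back. Let $q$ be holomorphic near $\overline D$ with $|q|<1$ on $D$. Let $K$ be a compact subset of the unit circle that satisfies \eqref{disc} in the unit disc, and suppose that $E=\partial D\cap q^{-1}(K)$ is non-empty. At points of $E$ the differential of $q$ vanishes on the complex tangent space, so $\dist(q(z),K)\lesssim d_E(z)$. Hopf's lemma gives $1-|q|\gtrsim\delta$. Hence $E$ satisfies \eqref{disc}.

For example, in the unit ball the choice $q=\sum_jz_j^2$ and $K=\{1\}$ shows that the real sphere $\partial D\cap\R^n$ has index $\gamma(E)=1$. In contrast, the circle $\{(\lambda,0,\dots,0)\,|\,|\lambda|=1\}$ has index $\infty$, as one sees by testing \eqref{disc} on the discs $\zeta\mapsto(r\zeta,0,\dots,0)$.
\end{remark}

\begin{remark}\label{explanation}
For $n=1$, porosity may be omitted from $(v)$--$(vii)$ in Theorem \ref{main}. Indeed, in the proof of Lemma \ref{test} take $s=c\delta(z)$ and $g(\zeta)=1/(\zeta-z)$, and replace $g-f$ by $1-(\zeta-z)f(\zeta)$. This gives \eqref{envelope} near $\partial D$, and hence on $D$ as in Proposition \ref{necc}.

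For $n\geq2$ it cannot be omitted. The coefficients of a jet on $E=\partial D$ are CR functions, so \eqref{borel} is surjective by the Hartogs-Bochner theorem and the maximum principle. This set is not porous, and so it is not a free interpolation set.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bruna1} J.~Bruna, \emph{Boundary interpolation sets for holomorphic functions smooth to the boundary and BMO}, Trans. Amer. Math. Soc. \textbf{264} (1981), 393--409.

\bibitem{Bruna2} J.~Bruna, \emph{Muckenhoupt's weights in some boundary problems of a complex variable}, in: Harmonic analysis, Lecture Notes in Math. 908, Springer, 1982.

\bibitem{C-C} J.~Chaumat, A.-M.~Chollet, \emph{Classes de Gevrey non isotropes et application \`a l'interpolation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 615--676.

\bibitem{Debrouwere} A.~Debrouwere, \emph{The Borel-Ritt problem in Beurling ultraholomorphic classes}, arXiv:2006.16175.

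\bibitem{Dynkin} E.~M.~Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform scale}, Amer. Math. Soc. Transl. (2) \textbf{115} (1980), 33--58.

\bibitem{D-H} E.~M.~Dyn'kin, S.~V.~Hru\v{s}\v{c}\"ev, \emph{Interpolation by analytic functions smooth up to the boundary}, Zap. Nauchn. Sem. LOMI \textbf{56} (1976), 59--72.

\bibitem{Fornaess} J.~E.~Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. \textbf{98} (1976), 529--569.

\bibitem{Hormander} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Hormander1} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{M-V} R.~Meise, D.~Vogt, \emph{Introduction to functional analysis}, Clarendon Press, 1997.

\bibitem{O-T} T.~Ohsawa, K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

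\bibitem{Poletsky} E.~A.~Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part 1 (1991), 163--171.

\bibitem{Ramis} J.-P.~Ramis, \emph{D\'evissage Gevrey}, Ast\'erisque \textbf{59--60} (1978), 173--204.

\bibitem{Thilliez2} V.~Thilliez, \emph{Interpolation Gevrey dans les domaines de type fini de $\C^2$}, Math. Z. \textbf{212} (1993), 555--580.

\bibitem{Thilliez} V.~Thilliez, \emph{Division by flat ultradifferentiable functions and sectorial extensions}, Results Math. \textbf{44} (2003), 169--188.
\end{thebibliography}

\end{document}
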